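\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\pu}{\partial_u}
\newcommand{\pv}{\partial_v}
\newcommand{\Lb}{\underline{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Kr}{R^{\alpha\beta\gamma\delta}R_{\alpha\beta\gamma\delta}}

\title[Blow-up Upper Bounds via a Maximum Principle]{Polynomial Blow-up Upper Bounds
via a Maximum Principle for the Spherically Symmetric Einstein-scalar Field System}
\author{Claude}
\date{Autonomous unpublished manuscript}

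\begin{document}

\begin{abstract}
In spherically symmetric collapse of a scalar field, the Kretschmann scalar grows at
most like a power of $1/r$ near the spacelike singularity $r=0$. This is a theorem of An
and Zhang, and we give a short proof of it. In the trapped region, the two null
derivatives of the scalar field with respect to $\log r$ obey a maximum principle, so
they never exceed their initial maximum $A$. The equation for the Hawking mass and an
algebraic identity then give the bound $O(1/r^{6+2A^2})$. The proof needs no estimate for
the lapse, no asymptotics for $r$ and no estimate for second derivatives. We also recover
the sharp bounds for the scalar field and the result for perturbations of the
Schwarzschild solution.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The Einstein-scalar field system can be written as
\begin{equation}\label{ES}
\mathrm{Ric}_{\mu\nu}=2\partial_\mu\phi\,\partial_\nu\phi,\qquad \Box_g\phi=0.
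\end{equation}
We consider classical, spherically symmetric solutions. In null coordinates $u,v$ that
increase to the future, the metric is
\[
g=-\Omega^2(u,v)\,du\,dv+r^2(u,v)\,\sigma,
\]
with $\sigma$ the metric of the unit sphere. Let $\cQ$ be the region of the $(u,v)$-plane
occupied by the spacetime. The Hawking mass and the trapped region are
\begin{equation}\label{mass}
m=\frac r2\big(1+4\Omega^{-2}\pu r\,\pv r\big),\qquad
\cT=\{(u,v)\in\cQ:\ \pu r<0,\ \pv r<0\}.
\end{equation}
In particular $2m>r>0$ in $\cT$.

Christodoulou \cite{C91} gave a condition on characteristic initial data that forces a
trapped surface to form, and he described the resulting spacetime. The region $\cT$ lies
between an apparent horizon and a singular future boundary $\cB$, on which $r=0$. Apart
from its central component $\cB_0$, this boundary is spacelike. He also showed that
$\Kr\geq 32m^2/r^6$. Since $m$ is nondecreasing to the future in $\cT$, the Kretschmann
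scalar blows up at least like $r^{-6}$.

The complementary upper bound is the main theorem of An and Zhang \cite{AZ}. The purpose
of this article is to prove it by a simpler argument, which also gives a formula for the
exponent.

\begin{theorem}\label{main}
Consider a solution of \eqref{ES} arising from the initial data of \cite{C91} and
containing a trapped surface, and let $b\in\cB\setminus\cB_0$. There are a neighbourhood
$\cU$ of $b$ and constants $C>0$, $N\geq6$ such that
\[
\frac{1}{C\,r^6}\leq\Kr\leq\frac{C}{r^N}\qquad\text{in }\cU\cap\cT.
\]
One can take for $\cU$ a coordinate rectangle whose two past sides form a compact set
$\Sigma\subset\cT$. Then $C$ depends only on the data on $\Sigma$, and one can take
\begin{equation}\label{defA}
N=6+2A^2,\qquad
A=\max_\Sigma\,\max\bigg\{\bigg|\frac{r\pu\phi}{\pu r}\bigg|,\
\bigg|\frac{r\pv\phi}{\pv r}\bigg|\bigg\}.
\end{equation}
\end{theorem}

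\begin{remark}
By a finite covering, a single pair $C,N$ works near any compact subset of
$\cB\setminus\cB_0$. As in \cite{AZ} (see also the restatement in
\cite[Section 1.3]{AG}), no uniformity is asserted as $b$ approaches $\cB_0$.
\end{remark}

\begin{remark}
The exponent \eqref{defA} is asymptotically optimal. Li \cite{Li} proved that the two
quotients in \eqref{defA} extend continuously to $b$, with a common absolute value
$|\Psi_\infty|$, and that the Kretschmann scalar is comparable to
$r^{-6-2\Psi_\infty^2}$ in the past of $b$. Hence $N$ tends to the true rate as $\cU$
shrinks to $b$. This fact is not used below.
\end{remark}

The accompanying estimates of \cite{AZ} follow as well.

\begin{theorem}\label{field}
In the setting of Theorem \ref{main}, there are constants $D_1,\dots,D_4$, depending only
on the data on $\Sigma$, such that in $\cU\cap\cT$
\[
|\pu\phi|\leq\frac{D_1}{r^2},\qquad |\pv\phi|\leq\frac{D_2}{r^2},\qquad
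|\phi|\leq D_3+A|\log r|,\qquad m\leq\frac{D_4}{r^{N/2-3}}.
\]
\end{theorem}

In Section \ref{case} we apply the same estimates to data that are $\epsilon$-close to
the Schwarzschild solution of mass $M$. There we obtain $N\leq 6+8\epsilon^2/M^2$.

\subsection{New Ingredients}
\begin{enumerate}
\item \emph{A sign in the wave equation.} In $\cT$, define the future-directed null
vector fields and the functions
\begin{equation}\label{frame}
L=-\frac{r}{\pv r}\,\pv,\qquad \Lb=-\frac{r}{\pu r}\,\pu,\qquad
X=\Lb\phi,\qquad Y=L\phi.
\end{equation}
Thus $Lr=\Lb r=-r$, and $A$ is the maximum of $|X|$ and $|Y|$ on $\Sigma$. The wave
equation becomes
\[
LX=Y-\kappa X,\qquad \Lb Y=X-\kappa Y,\qquad \kappa=\frac{2m}{2m-r}.
\]
The metric enters the right-hand sides only through $\kappa$, and $\kappa>1$ because the
spheres are trapped. So the damping is stronger than the coupling, and
$\max\{|X|,|Y|\}$ cannot reach a new maximum. We need no information on the size of
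$\kappa$.

\item \emph{The mass replaces the lapse.} The mass satisfies $0\leq\Lb m\leq X^2m$, which
gives $m\lesssim r^{-A^2}$. The Kretschmann scalar equals $m^2/r^6$ times a quadratic
polynomial in $XY/\kappa$, and Theorem \ref{main} follows. These two identities are
standard. What is new is that (1) supplies their only input, with no preparatory
estimate.
\end{enumerate}

\subsection{Background}
The proof in \cite{AZ} works with $r\pu\phi$ and $r\pv\phi$. It first obtains the limits
of $r\pu r$ and $r\pv r$ at $\cB$ and an upper bound for $\Omega^2$. An energy estimate
then gives $|\partial\phi|\lesssim r^{-3-\alpha}$. This is used to find a rate of
convergence for $r\pu r$ and $r\pv r$, and that rate allows a Gr\"onwall argument to
reach $|\partial\phi|\lesssim r^{-2}$. The proof ends with estimates for second
derivatives and a lower bound for $\Omega^2$. None of these steps occurs in our proof of
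Theorem \ref{main}.

An and Gajic \cite{AG} found blow-up rates near timelike infinity. Li \cite{Li} obtained
the full leading-order asymptotics, and allowed a Maxwell field under further
assumptions. In \cite[Section 4]{Li} he rederives the upper bounds of \cite{AZ}, by first
bounding $\Omega^2$ and then estimating normalized null derivatives of $\phi$. These
papers prove much more than we do. Our argument does not cover the charged case, where
$\kappa-1$ becomes negative for small $r$.

The variables $X,Y$ and their equations are well known. Quotients such as
$r\pu\phi/\pu r$ are used in the red-shift estimates of Dafermos and Rodnianski
\cite{DR}, and a rescaled form of the equation for $X$ appears in
\cite[Section 3.3]{AG}. The closest earlier argument that we know is that of Tegankong
and Rendall \cite[Lemmas 2.2 and 2.3, and the proof of Proposition 3.2]{TR}, for
cosmological solutions in areal coordinates. They derive an equivalent system and deduce
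that $X$ and $Y$ are bounded. To do so they take the absolute value of the term
corresponding to $\kappa-1$, control it by an estimate for the metric, and apply
Gr\"onwall's inequality. Our one change is to keep the sign of this term. That removes the
metric estimate and the Gr\"onwall argument, and leaves exactly the constant $A$.
Monotonicity arguments of a different kind, which propagate the signs of $\pu\phi$ and
$\pv\phi$ inside black holes, go back to Dafermos \cite{D03}.

\section{Settings and Basic Equations}

Under spherical symmetry, \eqref{ES} consists of the following equations (see, for
instance, \cite[Section 3]{AG}):
\begin{gather}
\pu(r\pv r)=\pv(r\pu r)=-\tfrac14\Omega^2,\label{eqr}\\
\pu(\Omega^{-2}\pu r)=-r\Omega^{-2}(\pu\phi)^2,\qquad
\pv(\Omega^{-2}\pv r)=-r\Omega^{-2}(\pv\phi)^2,\label{eqRay}\\
\pv(r\pu\phi)=-\pu r\,\pv\phi,\qquad \pu(r\pv\phi)=-\pv r\,\pu\phi,\label{eqphi}\\
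r^2\pu\pv\log\Omega=\pu r\,\pv r+\tfrac14\Omega^2-r^2\pu\phi\,\pv\phi.\label{eqO}
\end{gather}
They are symmetric under the exchange of $u$ and $v$. In $\cT$, equation \eqref{eqr} can
be written as
\begin{equation}\label{kappa}
r\,\pu\pv r=-\kappa\,\pu r\,\pv r,\qquad
\kappa=1+\frac{\Omega^2}{4\,\pu r\,\pv r}=\frac{2m}{2m-r}>1.
\end{equation}

All our estimates hold on regions of the following kind.

\begin{definition}\label{dev}
Let $\Sigma\subset\cD\subset\cT$, with $\Sigma$ compact. We call $\cD$ a \emph{trapped
development} of $\Sigma$ if the following hold for every $p\in\cD$.
\begin{enumerate}
\item[(i)] The set $\cD_p=\{(u,v)\in\cD: u\leq u(p),\ v\leq v(p)\}$ is compact.
\item[(ii)] If $p\notin\Sigma$, both past-directed radial null rays from $p$ reach
$\Sigma$ without leaving $\cD$.
\end{enumerate}
\end{definition}

From \cite[Theorem 5.1]{C91} we use only the qualitative description of $\cB$ and $\cT$
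that is needed to state Theorem \ref{main}:
\begin{enumerate}
\item[(C)] Each $b\in\cB\setminus\cB_0$ is the centre of a closed coordinate rectangle
$\mathcal R$ such that $\mathcal R\cap\cQ$ is contained in $\cT$, is open in
$\mathcal R$, and contains the past in $\mathcal R$ of each of its points. Its boundary
in $\mathcal R$ is $\mathcal R\cap\cB$, and $r$ extends continuously by zero to this
boundary.
\end{enumerate}
The next lemma is immediate from Christodoulou's result that $\cB\setminus\cB_0$ is
spacelike. We include the short monotonicity argument, so that this result need not be
assumed.

\begin{lemma}\label{local}
Each $b\in\cB\setminus\cB_0$ is interior to a rectangle $\cU=[u_1,u_2]\times[v_1,v_2]$
such that $\cD=\cU\cap\cT$ is a trapped development of
$\Sigma=\cU\cap\{u=u_1\text{ or }v=v_1\}$.
\end{lemma}

\begin{center}
\begin{tikzpicture}[scale=1.2]
\fill[gray!20] (0,-2)--(1.6,-0.4)--(1.2,0)--(-1.2,0)--(-1.6,-0.4)--cycle;
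\draw[dotted] (-1.6,-0.4)--(0,1.2)--(1.6,-0.4);
\draw[dashed,thick] (-3,0)--(3,0) node[right]{$\cB$ $(r=0)$};
\draw[very thick] (-1.6,-0.4)--node[sloped,below]{$v=v_1$}(0,-2)
   --node[sloped,below]{$u=u_1$}(1.6,-0.4);
\fill (0,0) circle (0.05) node[above]{$b$};
\node at (0,-0.85) {$\cD$};
\node[below] at (0,-2) {$\Sigma$};
\node at (2.5,-1) {$\cT$};
\end{tikzpicture}
\end{center}

\begin{proof}
Write $b=(u_b,v_b)$ and let $(u_1,v_1)$ be the past corner of $\mathcal R$. By (C), the
set $[u_1,u_b)\times[v_1,v_b)$ lies in $\cT$, and $r$ is continuous on its closure. In
this set $-\pv(r^2)$ is positive, and by \eqref{eqr} it increases with $u$. So
$r^2(u,v_1)-r^2(u,v_b)$ is a positive increasing function of $u$. Letting $u\to u_b$
gives $r(u_b,v_1)>0$, and hence $(u_b,v_1)\in\cQ$. By symmetry $(u_1,v_b)\in\cQ$.

By openness, choose $u_2>u_b$ and $v_2>v_b$ with
$(u_2,v_1),(u_1,v_2)\in\mathcal R\cap\cQ$. Then (C) gives $\Sigma\subset\cT$ and
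$\cD_p=[u_1,u(p)]\times[v_1,v(p)]$ for each $p\in\cD$. Properties (i) and (ii) follow.
\end{proof}

\section{Sharp Estimates for the Scalar Field}

In this section and the next, $\cD$ is any trapped development of a compact set $\Sigma$.
We use the notation \eqref{frame}, and $A$ is given by \eqref{defA}.

\begin{proposition}[Maximum principle]\label{max}
We have $|X|\leq A$ and $|Y|\leq A$ in $\cD$.
\end{proposition}

\begin{proof}
Insert $r\pu\phi=-X\pu r$ and $r\pv\phi=-Y\pv r$ in the first equation of \eqref{eqphi}:
\[
-\pu r\,\pv X-X\,\pu\pv r=\frac{\pu r\,\pv r}{r}\,Y.
\]
Multiply by $r/(\pu r\,\pv r)$ and use \eqref{kappa}. Together with the symmetric
computation, this gives
\begin{equation}\label{system}
LX=Y-\kappa X,\qquad \Lb Y=X-\kappa Y.
\end{equation}

Fix $p\in\cD$. Let $a$ be the maximum of $\max\{|X|,|Y|\}$ on the compact set $\cD_p$,
and let it be attained at $q$. By symmetry we may assume $|X(q)|=a$. Suppose that $a>A$.
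Then $q\notin\Sigma$, so $\cD_p$ contains a segment of the ray $u=u(q)$ with future
endpoint $q$. On this segment $X^2$ is largest at $q$, so $L(X^2)(q)\geq0$. On the other
hand, \eqref{system} gives at $q$
\[
\tfrac12L(X^2)=XY-\kappa X^2\leq(1-\kappa)\,a^2<0.
\]
This contradiction shows that $a\leq A$.
\end{proof}

Proposition \ref{max} is all that Theorem \ref{main} requires of the scalar field. For
Theorem \ref{field} we translate it into coordinates.

\begin{proposition}\label{coord}
In $\cD$ we have
\begin{gather*}
r^2|\pu\phi|\leq A\max_\Sigma\big(\kappa r|\pu r|\big),\qquad
r^2|\pv\phi|\leq A\max_\Sigma\big(\kappa r|\pv r|\big),\\
|\phi|\leq\max_\Sigma|\phi|+A\log\frac{\max_\Sigma r}{r}.
\end{gather*}
\end{proposition}

\begin{proof}
By Proposition \ref{max}, $r^2|\pu\phi|=|X|\,r|\pu r|\leq A\,\kappa r|\pu r|$. By
\eqref{eqr} and \eqref{eqRay},
\[
\pv\big(\kappa r|\pu r|\big)=\pv\bigg(-r\pu r-\frac{r\Omega^2}{4\,\pv r}\bigg)
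=-\frac r4\,\pv\bigg(\frac{\Omega^2}{\pv r}\bigg)=-\frac14\Omega^2Y^2\leq0.
\]
Following the ray of constant $u$ back to $\Sigma$ gives the first bound, and the second
is symmetric. For the third, integrate $|L\phi|\leq A=-A\,L\log r$ along the same ray.
\end{proof}

\section{Estimates of the Hawking Mass and the Kretschmann Scalar}

Set
\[
m_-=\min_\Sigma m>0,\qquad m_+=\max_\Sigma\big(r^{A^2}m\big).
\]

\begin{proposition}\label{massbound}
We have $m_-\leq m\leq m_+\,r^{-A^2}$ in $\cD$.
\end{proposition}

\begin{proof}
Write $2m=r+4(r\pv r)(\Omega^{-2}\pu r)$. Equations \eqref{eqr} and \eqref{eqRay} give
$\pu(2m)=-4r^2\Omega^{-2}\pv r\,(\pu\phi)^2$, that is,
\[
\Lb(2m)=(2m-r)X^2.
\]
By Proposition \ref{max}, $0\leq\Lb m\leq A^2m$. Since $\Lb r=-r$, it follows that
$\Lb(r^{A^2}m)\leq0$. Now follow the ray of constant $v$ back to $\Sigma$.
\end{proof}

The next identity is the usual warped-product computation; compare
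\cite[Section 2]{R} for plane symmetry. The same polynomial appears as the leading
coefficient in Li's asymptotics \cite[Theorem I]{Li}.

\begin{lemma}\label{identity}
In $\cT$ we have
\begin{equation}\label{K}
\Kr=\frac{16m^2}{r^6}\,\big(3-2z+2z^2\big),\qquad z=\frac{XY}{\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
The metric $h=-\Omega^2du\,dv$ has Gauss curvature $k=4\Omega^{-2}\pu\pv\log\Omega$. Let
$\nabla$ be its connection. With indices $a,b,c,d$ for $h$ and $i,j,l,n$ for $\sigma$,
the nonzero curvature components of $g=h+r^2\sigma$ are, up to symmetries,
\begin{gather*}
R_{abcd}=k\,(h_{ac}h_{bd}-h_{ad}h_{bc}),\qquad
R_{aibj}=-r\,(\nabla_a\nabla_br)\,\sigma_{ij},\\
R_{ijln}=r^2(1-\nabla^ar\nabla_ar)(\sigma_{il}\sigma_{jn}-\sigma_{in}\sigma_{jl}).
\end{gather*}
Since $1-\nabla^ar\nabla_ar=2m/r$, we get
\begin{equation}\label{warped}
\Kr=4k^2+\frac{8}{r^2}\,\nabla^a\nabla^br\,\nabla_a\nabla_br+\frac{16m^2}{r^6}.
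\end{equation}
By \eqref{mass}, \eqref{frame} and \eqref{kappa},
\[
4\Omega^{-2}\pu\phi\,\pv\phi=\frac{2m-r}{r^3}\,XY=\frac{2m}{r^3}\,z.
\]
Hence \eqref{eqO} says that $k=2m(1-z)/r^3$. Equations \eqref{eqRay} and \eqref{eqr} say
that
\[
\nabla_u\nabla_ur=-r(\pu\phi)^2,\qquad \nabla_v\nabla_vr=-r(\pv\phi)^2,\qquad
\nabla_u\nabla_vr=-\frac{\Omega^2m}{2r^2}.
\]
As $h^{uv}=-2\Omega^{-2}$, we obtain
\[
\nabla^a\nabla^br\,\nabla_a\nabla_br
=8\Omega^{-4}\Big(\nabla_u\nabla_ur\,\nabla_v\nabla_vr+(\nabla_u\nabla_vr)^2\Big)
=\frac{2m^2}{r^4}\,(z^2+1).
\]
So the right-hand side of \eqref{warped} is $16m^2r^{-6}\big[(1-z)^2+(z^2+1)+1\big]$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{field}]
Proposition \ref{max} and $\kappa>1$ give $|z|\leq A^2$. Also $3-2z+2z^2\geq5/2$ for
every real $z$. By Lemma \ref{identity} and Proposition \ref{massbound}, on any trapped
development we therefore have
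\begin{equation}\label{final}
\frac{40\,m_-^2}{r^6}\leq\Kr\leq\frac{16\,(3+2A^2+2A^4)\,m_+^2}{r^{6+2A^2}}.
\end{equation}
Applying this to the development of Lemma \ref{local} proves Theorem \ref{main}.
Propositions \ref{coord} and \ref{massbound}, on the same development, prove
Theorem \ref{field}.
\end{proof}

\section{A Case Study: Data Close to the Schwarzschild Solution}\label{case}

The hypotheses below are those of the case study in \cite{AZ}, except that the initial
radius need not be small.

\begin{theorem}\label{schw}
Let $M>0$, $r_0>0$ and $0<\epsilon\leq1/2$. Suppose that a spherically symmetric solution
of \eqref{ES} satisfies, on a compact segment $\Sigma$ of the curve $r=r_0$,
\[
\Big|\pu r+\frac Mr\Big|,\ \Big|\pv r+\frac Mr\Big|,\
\Big|\Omega^2-\frac{2M}r\Big|\leq\frac{\epsilon M}{r},\qquad
|\pu\phi|,\ |\pv\phi|\leq\frac{\epsilon}{r^2}.
\]
Put $a=\epsilon/((1-\epsilon)M)$, so that $2a^2\leq8\epsilon^2/M^2$. Then in the future
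domain of dependence $T_0$ of $\Sigma$,
\[
\Kr\leq\frac{4\,(3+2a^2+2a^4)(r_0+6M)^2}{r^6}\Big(\frac{r_0}{r}\Big)^{2a^2}.
\]
\end{theorem}

\begin{proof}
On $\Sigma$ both $\pu r$ and $\pv r$ are negative, so $\Sigma$ is spacelike. By
\eqref{eqRay} they stay negative in $T_0$. Each $p\in T_0$ is the future vertex of a
compact triangle in $T_0$, with two null sides and base on $\Sigma$. Thus $T_0$ is a
trapped development of $\Sigma$, and $r\leq r_0$ in it. The hypotheses give $A\leq a$
and, on $\Sigma$,
\[
2m=r_0+\frac{4r_0\,\pu r\,\pv r}{\Omega^2}
\leq r_0+\frac{4(1+\epsilon)^2}{2-\epsilon}M\leq r_0+6M.
\]
So $2m_+\leq(r_0+6M)\,r_0^{A^2}$, and the claim follows from \eqref{final}.
\end{proof}

\begin{remark}
This is the rate written $r^{-6-o_0(1)^2}$ in \cite{AZ}, where $o_0(1)$ denotes the size
of the perturbation up to factors depending on $M$.
\end{remark}

\end{document}
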